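\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{Necessary and sufficient conditions for relating the generating functionals in field/antifield formulation through finite field dependent BRST transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which solutions of the quantum master equation have generating functionals related by a finite field dependent BRST (FFBRST) transformation. For Yang-Mills theory on a finite lattice we prove, non-perturbatively, that two solutions are related by an FFBRST transformation acting in the usual way on gauge fields and ghosts if and only if they agree on all gauge invariant observables. For a general regularized gauge theory, with the BRST generator taken from a third solution, equality of the vacuum functionals is necessary and sufficient. In both cases one explicit transformation of the fields alone is enough, and the solutions need not differ by a gauge fermion. We also show that for open algebras the generator of the initial solution does not suffice in general.
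\end{abstract}

\section{Introduction}

BRST symmetry controls the gauge dependence of Green functions in gauge theories \cite{ht}. Joglekar and Mandal \cite{jm} observed that its anticommuting parameter may be made finite and field dependent. The resulting FFBRST transformations preserve the effective action, but have a Jacobian which changes the gauge. Rai and Mandal \cite{rm} carried this idea to the field/antifield formulation \cite{bv} and proposed that FFBRST relates the generating functionals of different solutions of the quantum master equation. They worked out five examples in pure Yang-Mills (YM) theory, passing from the Lorenz gauge to (i) the axial gauge, (ii) the Coulomb gauge, (iii) a quadratic gauge, (iv) another value of the gauge parameter and (v) the BRST/anti-BRST invariant gauge.

Changes of gauge are by now well understood at the formal level. Lavrov and Lechtenfeld \cite{ll} computed the Jacobian exactly in YM theory. Batalin, Lavrov and Tyutin \cite{blt} produced any finite change of the gauge fermion in a general gauge theory. Their transformation acts on an enlarged space of fields, antifields and Lagrange multipliers, as does its extension to the $W$--$X$ formulation \cite{bbl}. On the fields alone, Joglekar and Misra \cite{jmi} had treated YM theory without the auxiliary field by letting the generator vary with the gauge. Reshetnyak \cite{re} found the Jacobian for a fixed non-nilpotent generator, which leads to a non-linear equation for the parameter.

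These works start from two gauge fixings of one master action and construct a transformation. They do not tell us which pairs of solutions can be connected. This matters beyond perturbation theory. On the lattice, the standard solutions built from smooth gauge fermions give zero for every gauge invariant observable \cite{neu}, so a solution which gives the correct values is not among them.

In this work we answer the question for regularized theories, where all integrals converge. We prove three results.
\begin{enumerate}
\item[(i)] If the generator may be that of any solution of the master equation, two solutions are connected by FFBRST if and only if their vacuum functionals are equal. The gauge algebra may be open or reducible.
\item[(ii)] In lattice YM theory we may further require that gauge fields and ghosts transform exactly as in Ref.~\cite{jm}, so that only the antighost and the auxiliary field transform in a modified way. Two solutions are then connected if and only if they agree on all gauge invariant observables. This is a converse to gauge independence.
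\item[(iii)] If the generator is kept equal to that of the initial solution, there are linear changes of gauge in open algebras which no parameter can produce.
\end{enumerate}
The conditions in (i) and (ii) cannot be weakened. The first is necessary for any change of variables, and the second for any change of variables which preserves the gauge invariant observables.

The closest classification results known to us concern anticanonical transformations, which mix fields and antifields. Schwarz \cite{sch} showed by a Moser type flow that cohomologous solutions are anticanonically equivalent; see also Refs.~\cite{bt,blt2}. The cohomological tools used below are standard. The new step is to turn any exact difference of two solutions into a single FFBRST transformation of the fields.

In Sec.~2 we fix our conventions and recall the FFBRST method. In Sec.~3 we develop it for a general generator. The three results are proved in Secs.~4.1, 4.2 and 4.3, each followed by explicit cases. We conclude in Sec.~5.

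\section{Preliminary review}

\subsection{Field/Antifield formulation}

We consider a regularized theory with finitely many fields $\phi^A$ of Grassmann parity $\epsilon_A$, at least one of which is fermionic. The bosonic fields range over a real vector space, except for the link variables of Sec.~4.2. Each field has an antifield $\phi^*_A$ of opposite parity. The derivatives $\partial_A=\partial/\partial\phi^A$ and $\partial^{*A}=\partial/\partial\phi^*_A$ act from the left. We absorb the customary signs in the antifields, so that the quantum master equation reads
\begin{equation}
\Delta\rho=0,\qquad \rho=e^{iW(\phi,\phi^*)},\qquad \Delta=\partial_A\partial^{*A},\qquad \Delta^2=0. \label{qme}
\end{equation}
We call $\rho$ the weight. The action $W$ is even and may be complex, which includes Euclidean theories. Its BRST generator is
\begin{equation}
\delta_W=(\partial^{*A}W)\,\partial_A ,
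\end{equation}
and Eq.~(\ref{qme}) is equivalent to $\delta_WW=i\Delta W$.

Functions are formal power series in the antifields, with coefficients smooth in the fields. A function is called \emph{admissible} if each coefficient decreases rapidly, with all its derivatives, in the non-compact bosonic fields. A solution with admissible weight has the generating functional
\begin{equation}
Z[J,\phi^*]=\int D\phi\;\rho(\phi,\phi^*)\,e^{iJ_A\phi^A}.
\end{equation}

Let $W_0$ be a solution polynomial in the antifields. Changing its gauge fermion by $\kappa\psi$, with $\psi(\phi)$ odd, gives
\begin{equation}
W_\kappa(\phi,\phi^*)=W_0(\phi,\phi^*+\kappa a),\qquad a_A=(-1)^{\epsilon_A+1}\partial_A\psi . \label{shift}
\end{equation}
This substitution commutes with $\Delta$, because $(\partial_Aa_B)\partial^{*B}\partial^{*A}$ vanishes by graded symmetry. Hence every $W_\kappa$ is a solution \cite{bv}.

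\subsection{Finite field dependent BRST}

For a nilpotent generator $\delta$, the FFBRST transformation of Ref.~\cite{jm} results from integrating $d\phi/d\kappa=\Theta'\delta\phi$ over $0\le\kappa\le1$. It is
\begin{equation}
\phi'=\phi+\Theta\,\delta\phi,\qquad \Theta=\Theta'\,\frac{e^{\delta\Theta'}-1}{\delta\Theta'} . \label{jm}
\end{equation}
In YM theory its Jacobian is $(1+\delta\Theta)^{-1}$ \cite{ll}.

We say that a transformation $\phi\to\phi'$ \emph{connects} $W_0$ to $W_1$ if
\begin{equation}
\int D\phi\;\rho_1\,O(\phi)=\int D\phi\;\rho_0\,O(\phi') \label{con}
\end{equation}
for every smooth $O$ with polynomially bounded derivatives. The antifields are external sources and are not transformed. The choice $O=e^{iJ\phi}$ shows that $Z_1[J,\phi^*]$ is obtained from $Z_0[J,\phi^*]$ by coupling the sources to $\phi'$. Eq.~(\ref{con}) therefore relates all off-shell Green functions, including those of the ghosts.

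\section{The FFBRST with a general generator}

In this section we let the generator belong to another solution of the master equation. Take an odd function $\psi(\phi)$ and an even function $\chi(\phi,\phi^*)$ with $\Delta\chi=0$, such that all $\psi\,\partial^{*A}\chi$ are admissible. By an FFBRST transformation of $W_0$ we mean
\begin{equation}
\phi'^A=\phi^A+\rho_0^{-1}\,\psi\,\partial^{*A}\chi . \label{ff}
\end{equation}

Adding $(\rho_0-\chi)|_{\phi^*=0}$ to $\chi$ changes neither $\Delta\chi$ nor Eq.~(\ref{ff}). We can therefore always arrange that $\chi=e^{iX}$, where $X$ solves the master equation and has the same gauge fixed action as $W_0$. Then
\begin{equation}
\phi'=\phi+\Theta\,\delta_X\phi,\qquad \Theta=i\psi\,e^{i(X-W_0)} .
\end{equation}
At $\phi^*=0$ the generator $\delta_X$ is an odd symmetry of $D\phi\,e^{iW_0}$. The choice $X=W_0$ gives back the transformations with a fixed generator, as in Eq.~(\ref{jm}).

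To find the effect of Eq.~(\ref{ff}), we introduce the odd vector field
\begin{equation}
j_\chi=(\partial^{*A}\chi)\,\partial_A .
\end{equation}
Since $\psi^2=0$, the Taylor expansion of any function stops at first order,
\begin{equation}
TO\equiv O(\phi')=O+\rho_0^{-1}\psi\,j_\chi O . \label{T}
\end{equation}
The equation $\Delta\chi=0$ says that $j_\chi$ has no divergence, that is, $j_\chi w=\partial_A[(\partial^{*A}\chi)\,w]$ for every $w$. Taking $w=\psi O$, and using admissibility to exclude a surface term, we get
\begin{equation}
0=\int D\phi\;j_\chi(\psi O)=\int D\phi\,\left[(j_\chi\psi)\,O-\psi\,j_\chi O\right].
\end{equation}
Hence $\int D\phi\,\rho_0\,TO=\int D\phi\,(\rho_0+j_\chi\psi)\,O$. The transformation connects $W_0$ to $W_1$ if and only if
\begin{equation}
\rho_1-\rho_0=j_\chi\psi . \label{comp}
\end{equation}
This condition is linear in $\chi$, and its derivation did not use nilpotency of the generator.

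When Eq.~(\ref{comp}) holds, the transformation is invertible, with
\begin{equation}
T^{-1}O=O-\rho_1^{-1}\psi\,j_\chi O . \label{inv}
\end{equation}
Indeed, $T\psi=\psi\rho_1/\rho_0$ and $\psi\,Tw=\psi w$ for all $w$. Applying $T$ to the right hand side of Eq.~(\ref{inv}) therefore gives $TO-\rho_0^{-1}\psi j_\chi O=O$. The product in the other order is handled by exchanging $\rho_0$ with $\rho_1$ and $\psi$ with $-\psi$.

The bosonic fields are shifted only by nilpotent amounts. Applying Berezin's change of variables formula to the left hand side of Eq.~(\ref{con}), with $O$ of compact support, we read off the Jacobian,
\begin{equation}
D\phi'\;e^{iW_1(\phi',\phi^*)}=D\phi\;e^{iW_0(\phi,\phi^*)} .
\end{equation}
Thus every solution of Eq.~(\ref{comp}) gives an exact change of variables between the two theories.

\section{FFBRST between solutions of master equation}

\subsection{Connecting solutions in a general gauge theory}

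We establish the following result.

\medskip
\noindent\emph{For two solutions $W_0,W_1$ with admissible weights, the following are equivalent:}
\begin{enumerate}
\item[(a)] \emph{a single FFBRST transformation (\ref{ff}) connects $W_0$ to $W_1$;}
\item[(b)] $Z_0[0,0]=Z_1[0,0]$;
\item[(c)] \emph{$\rho_1-\rho_0=\Delta K$ for some admissible odd $K$.}
\end{enumerate}

Setting $O=1$ in Eq.~(\ref{con}) shows that (a) implies (b).

That (b) implies (c) is the Poincar\'e lemma for $\Delta$. We need its explicit form. Write $\Delta=\sum_A\Delta_A$, with one term for each field. For a bosonic field $x$ and a fermionic field $\theta$ define
\begin{align}
P_xw&=\mu(x)\int_{-\infty}^{\infty}dx\;w|_{x^*=0}, &
k_xw&=x^*\int_{-\infty}^{x}dx\,\left(w|_{x^*=0}-P_xw\right),\nonumber\\
P_\theta w&=\theta\,\partial_\theta w|_{\theta^*=0}, &
k_\theta w&=\theta\int_0^{\theta^*}d\theta^*\,w , \label{Pk}
\end{align}
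where $\mu(x)=e^{-x^2}/\sqrt\pi$. The antifield $\theta^*$ is bosonic, and the last integral is taken term by term. These operators preserve admissibility. For $k_x$ this holds because the integrand has zero integral over the real line.

Direct differentiation gives
\begin{align}
\Delta_xk_xw&=w|_{x^*=0}-P_xw, & k_x\Delta_xw&=w-w|_{x^*=0},\nonumber\\
\Delta_\theta k_\theta w&=w-\theta\partial_\theta w, & k_\theta\Delta_\theta w&=\theta\partial_\theta w-P_\theta w .
\end{align}
So $\Delta_Ak_A+k_A\Delta_A=1-P_A$ for each $A$, and clearly $\Delta_AP_A=P_A\Delta_A=0$. Operators belonging to different fields commute in the graded sense. We number the fields and put
\begin{equation}
k=\sum_AP_1\cdots P_{A-1}\,k_A,\qquad P=\prod_AP_A .
\end{equation}
Then
\begin{equation}
\Delta k+k\Delta=\sum_AP_1\cdots P_{A-1}(1-P_A)=1-P . \label{hom}
\end{equation}
The function $Pw$ is a fixed function multiplied by the number $\int D\phi\,w|_{\phi^*=0}$. For $h=\rho_1-\rho_0$ we have $\Delta h=0$, and (b) gives $Ph=0$. Therefore (c) holds with $K=kh$.

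It remains to obtain (a) from (c). We select any one fermionic field $\theta$, for instance one mode of the antighost, and choose
\begin{equation}
\psi=\theta,\qquad \chi=\Delta\int_0^{\theta^*}d\theta^*\,K . \label{key}
\end{equation}
This $\chi$ is even and admissible, and $\Delta\chi=0$ because $\Delta^2=0$. Since $\partial/\partial\theta^*$ commutes with $\Delta$,
\begin{equation}
j_\chi\psi=\frac{\partial\chi}{\partial\theta^*}=\Delta K=\rho_1-\rho_0 . \label{key2}
\end{equation}
This is Eq.~(\ref{comp}), and the proof is complete. Thus Eqs.~(\ref{ff}) and (\ref{key}), with $K=k(\rho_1-\rho_0)$, give the connecting transformation by quadratures.

\medskip
\noindent{\bf Case I: Change of gauge fermion for an arbitrary gauge algebra}

\medskip
For the family (\ref{shift}) there is a more convenient choice. We have $\partial_\kappa\rho_\kappa=a_A\partial^{*A}\rho_\kappa=j_{\rho_\kappa}\psi$. The master equation is linear in the weight, so the average $\chi=\int_0^1d\kappa\,\rho_\kappa$ solves it, and this $\chi$ satisfies Eq.~(\ref{comp}). Provided that $\psi\,\partial^{*A}\chi$ is admissible, $W_0$ is connected to $W_1$ by
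\begin{equation}
\phi'=\phi+i\psi\int_0^1d\kappa\;e^{i(W_\kappa-W_0)}\,\delta_{W_\kappa}\phi . \label{mean}
\end{equation}
If $W_0$ is linear in the antifields, this is Eq.~(\ref{jm}) with $\Theta'=i\psi$, which is the form of all the examples in Ref.~\cite{rm}. For YM theory with the auxiliary field eliminated, it is the transformation of Ref.~\cite{jmi}. In general it realizes the change of gauge of Ref.~\cite{blt} without additional integration variables.

The proviso cannot be dropped. Take three fields $x,c,\bar c$ and the solutions
\begin{equation}
\rho=\exp\left[-\tfrac12\left(F(x)+\bar c^*\right)^2+i\left(x^*-\bar cF'(x)\right)c\right],
\end{equation}
which differ only by their gauge fermions $\bar cF$. The vacuum functional is proportional to $\int dx\,F'e^{-F^2/2}$. This is $\sqrt{2\pi}$ for $F=x$, and it is zero for $F=x+x^2$, where two Gribov copies cancel. Hence no transformation connects this linear gauge to this quadratic gauge.

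\medskip
\noindent{\bf Case II: Anticanonical transformations}

\medskip
A family of anticanonical transformations with odd generators $Y_\kappa(\phi,\phi^*)$ acts on the weight by $\partial_\kappa\rho_\kappa=\Delta(Y_\kappa\rho_\kappa)$, with a suitable normalization of $Y_\kappa$ \cite{mn}. If $K=\int_0^1d\kappa\,Y_\kappa\rho_\kappa$ is admissible, we insert it in Eq.~(\ref{key}). Thus one FFBRST transformation of the fields reproduces the effect on $Z[J,\phi^*]$, whatever the dependence of $Y_\kappa$ on the antifields.

\medskip
\noindent{\bf Case III: Wilsonian effective actions}

\medskip
Let $W_0$ and $W_1$ satisfy (b). Integrate out some of the fields, with their antifields set to zero. This operation preserves the master equation, since the omitted terms of $\Delta$ are total derivatives, and it preserves $Z[0,0]$. Suppose that a fermionic field remains and that the two reduced weights are again of the form $e^{iW}$. The two effective actions are then connected by an FFBRST transformation of the remaining fields. They need not differ by a gauge fermion, even when $W_0$ and $W_1$ do.

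\subsection{Connecting solutions in Yang-Mills theory}

If both vacuum functionals are non-zero, condition (b) can be met by adding a constant to $W_1$. A connection with an unrestricted generator therefore does not imply physical equivalence. We now show that it becomes exactly physical equivalence once the gauge fields transform in the usual way.

Take a finite lattice with link variables $U$ in a compact connected Lie group $G$, and let $dU$ be the Haar measure. Let $\mathcal G$ be the group of gauge transformations $U\to g\cdot U$. One may also take the subgroup which is trivial at one site. We write $m=\dim\mathcal G$ and denote the normalized Haar measure of $\mathcal G$ by $dg$. A basis $t_\alpha$ of its Lie algebra gives vector fields
\begin{equation}
(R_\alpha O)(U)=\frac{d}{dr}O(e^{rt_\alpha}\cdot U)\Big|_{r=0},\qquad [R_\alpha,R_\beta]=C^\gamma_{\alpha\beta}R_\gamma .
\end{equation}
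The BRST operator on the links and the $m$ ghosts is
\begin{equation}
s=c^\alpha R_\alpha-\tfrac12C^\gamma_{\alpha\beta}\,c^\alpha c^\beta\frac{\partial}{\partial c^\gamma}.
\end{equation}
It is nilpotent. It has no divergence, because $dU$ is invariant and $C^\beta_{\alpha\beta}=0$.

The remaining fields are the $m$ antighosts and the auxiliary fields, written together as $n=(\bar c,B)$. We consider all solutions of ghost number zero of the form
\begin{equation}
W=\bar W(U,c,n,n^*)+U^*sU+c^*sc . \label{ymW}
\end{equation}
The function $\bar W$ is arbitrary. It need not be local, linear in $n^*$, or derived from a gauge fermion.

The last two terms of Eq.~(\ref{ymW}) are annihilated by $s$. Their exponential is a common factor of all the weights, and we give $\chi$ the same factor. From now on we omit it and write $\rho=e^{i\bar W}$. The master equation and the vector field of Sec.~3 become
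\begin{equation}
\mathcal D\rho=0,\qquad \mathcal D=\frac{\partial}{\partial n}\frac{\partial}{\partial n^*}+is,\qquad
j_\chi=i\chi s+\frac{\partial\chi}{\partial n^*}\frac{\partial}{\partial n}.
\end{equation}
Here $\mathcal D^2=0$, and the divergence of $j_\chi$ is $\mathcal D\chi$. The derivation of Eqs.~(\ref{comp}) and (\ref{inv}) used only that $j_\chi$ is odd and has no divergence, so it applies whenever $\mathcal D\chi=0$. The transformation (\ref{ff}) reads
\begin{equation}
U'=U+\Theta\,sU,\qquad c'=c+\Theta\,sc,\qquad n'=n+\frac{\psi}{\rho_0}\frac{\partial\chi}{\partial n^*},\qquad
\Theta=\frac{i\psi\chi}{\rho_0}. \label{ymff}
\end{equation}
Our result is the following.

\medskip
\noindent\emph{Two solutions (\ref{ymW}) with admissible weights are connected by a single FFBRST transformation (\ref{ymff}) if and only if}
\begin{equation}
\int D\phi\;\rho_0|_{n^*=0}\;O(U)=\int D\phi\;\rho_1|_{n^*=0}\;O(U) \label{phys}
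\end{equation}
\emph{for every smooth $\mathcal G$-invariant function $O(U)$.}
\medskip

The condition is necessary because $O(U')=O+\Theta\,sO=O$.

To prove that it is sufficient, we build $k$ and $P$ from Eq.~(\ref{Pk}) using only the fields $n$. Then $k$ anticommutes with $s$, and Eq.~(\ref{hom}) gives
\begin{equation}
\mathcal Dk+k\mathcal D=1-P . \label{ymhom}
\end{equation}
For $h=\rho_1-\rho_0$ this yields $h=\mathcal Dkh+Ph$. The function $Ph$ has ghost number zero, contains all $m$ antighosts and contains no antifield. It must therefore contain all $m$ ghosts,
\begin{equation}
Ph=\eta(U)\,c^1\cdots c^m\,\omega,\qquad \omega=\bar c_1\cdots\bar c_m\prod_\alpha\mu(B_\alpha).
\end{equation}
The operator $P$ does not change the integral over $n$ at $n^*=0$. So Eq.~(\ref{phys}) says that $\int dU\,\eta\,O=0$ for all invariant $O$. Choosing for $O$ the complex conjugate of the orbit average of $\eta$, we find that this average vanishes,
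\begin{equation}
\langle\eta\rangle(U)\equiv\int dg\;\eta(g\cdot U)=0 . \label{avg}
\end{equation}

Since $\mathcal G$ is compact and connected, we can write $g=e^{\xi(g)}$, where $\xi=\xi^\alpha t_\alpha$ is a bounded measurable function of $g$. Define the smooth functions
\begin{equation}
\zeta^\alpha(U)=-\int dg\;\xi^\alpha(g)\int_0^1dr\;\eta\big(e^{r\xi(g)}\cdot U\big).
\end{equation}
On the function $\eta(e^{r\xi}\cdot U)$, the operator $\xi^\alpha R_\alpha$ acts as $d/dr$. With Eq.~(\ref{avg}) this gives
\begin{equation}
R_\alpha\zeta^\alpha=\eta-\langle\eta\rangle=\eta .
\end{equation}
Now put
\begin{equation}
\Xi=\zeta^\alpha\,\frac{\partial}{\partial c^\alpha}\,(c^1\cdots c^m).
\end{equation}
Its BRST variation is
\begin{equation}
s\,\Xi=\big(R_\alpha\zeta^\alpha-\zeta^\alpha C^\beta_{\alpha\beta}\big)\,c^1\cdots c^m=\eta\;c^1\cdots c^m .
\end{equation}
As $\Xi\omega$ contains no antifield, $\mathcal D(\Xi\omega)=iPh$. We have obtained
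\begin{equation}
\rho_1-\rho_0=\mathcal DK,\qquad K=kh-i\,\Xi\,\omega . \label{ymK}
\end{equation}
Finally we take $\theta=\bar c_1$ and choose
\begin{equation}
\psi=\theta,\qquad \chi=\mathcal D\int_0^{\theta^*}d\theta^*\,K . \label{ymkey}
\end{equation}
This $\chi$ is admissible, has ghost number zero and satisfies $\mathcal D\chi=0$. Since $s\theta=0$, we get $j_\chi\psi=\partial\chi/\partial\theta^*=\mathcal DK$, as in Eq.~(\ref{key2}). Thus Eq.~(\ref{comp}) holds and the two solutions are connected.

At vanishing antifields $\chi=\partial_\theta K$ and $kh=0$, so that the parameter takes the simple form $\Theta=\Xi\,\omega/\rho_0$.

\medskip
\noindent{\bf Case I: Arbitrary gauge fixed actions}

\medskip
The result can be used without knowing the antifield terms in advance. Let $w$ be admissible and of ghost number zero, with $w|_{n^*=0}=e^{iS}$. Then $P\mathcal Dw=0$, since a term of ghost number one with all $m$ antighosts would need $m+1$ ghosts. Eq.~(\ref{ymhom}) gives $\mathcal Dw=\mathcal Dk\mathcal Dw$, and so
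\begin{equation}
\rho=w-k\,\mathcal Dw \label{ext}
\end{equation}
solves the master equation. Every term produced by $k$ contains an antifield. Hence $\rho=e^{i\bar W}$ with $\bar W|_{n^*=0}=S$. Moreover, $k$ acts at fixed $U$, so $\rho=w$ on any open set of links on which $\mathcal Dw=0$.

In particular we may take $w=e^{iS}$. Thus any two gauge fixed actions of ghost number zero, with admissible weights, which agree on gauge invariant observables are connected by a transformation (\ref{ymff}).

\medskip
\noindent{\bf Case II: Lorenz, axial, Coulomb and quadratic gauges with exact normalization}

\medskip
Let $S_W$ be the Wilson action and $H(U)$ any smooth real function. Inserting unity in the manner of Faddeev and Popov, without replacing the orbit integral by a determinant, gives
\begin{equation}
e^{iS}=\frac{e^{-S_W-H}}{\langle e^{-H}\rangle}\;e^{-\bar c_\alpha c^\alpha}\prod_\alpha\mu(B_\alpha).
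\end{equation}
We fix the sign of the ghost measure by $\int dc\,d\bar c\,e^{-\bar cc}=1$. Then $\int D\phi\,e^{iS}O=\int dU\,e^{-S_W}O$ for every invariant $O$, whatever $H$ is.

One may take $H=\sum_\alpha(F^\alpha)^2/2\lambda$ with $\lambda>0$, where $F$ is a smooth lattice version of the Lorenz, axial, Coulomb or quadratic gauge function. The choice $H=-M^2\sum\mathrm{Re\,tr}\,U$ is the gauge of Zwanziger, Parrinello and Jona-Lasinio \cite{zpj}. By Case I, all these gauges are connected to one another by FFBRST, at every coupling and regardless of Gribov copies.

\medskip
\noindent{\bf Case III: The extended actions of Ref.~\cite{rm}}

\medskip
The Euclidean lattice versions of these actions have the weights
\begin{equation}
\rho_\Psi=\exp\left(-S_W-\hat s\Psi+i\bar c^{*\alpha}B_\alpha\right),\qquad \hat s=s+B_\alpha\frac{\partial}{\partial\bar c_\alpha}.
\end{equation}
Here $\Psi=\bar c_\alpha(\frac\lambda2B_\alpha+iF^\alpha)$ with $\lambda>0$, and a term $\bar c\bar cc$ is added in the BRST/anti-BRST invariant gauge. Eq.~(\ref{mean}) connects each $\rho_\Psi$ to the weight with $\Psi=\frac\lambda2\bar c_\alpha B_\alpha$, which contains no ghosts. Hence $\int D\phi\,\rho_\Psi O=0$ at $n^*=0$ for all invariant $O$. This is Neuberger's argument \cite{neu}. By Eq.~(\ref{phys}), no $\rho_\Psi$ is connected to the gauges of Case II.

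This can be repaired without changing anything near the perturbative vacuum. Patching local gauge fixings is an idea of Ref.~\cite{bgi}, and we use a simple variant. Choose a smooth function $0\le u(U)\le1$ which equals one on a neighbourhood $\mathcal V$ of $U=1$. Take its support small enough to contain no complete orbit, so that $\langle1-u\rangle>0$. Put
\begin{equation}
w=e^{-S_W+i\bar c^*B}\left[e^{-u\,\hat s\Psi-(1-u)B^2}+(1-u)\,N\,c^1\cdots c^m\,\omega\right],\qquad
N=\nu\,\frac{1-\langle b\rangle}{\langle1-u\rangle}.
\end{equation}
Here $b(U)$ is the integral of the first term in the bracket over $c,\bar c,B$, and $\nu=\pm1$ is the same integral of $c^1\cdots c^m\omega$.

The function $w$ is admissible. It is an exponential, because the second term in the bracket is nilpotent. After integration over $c,\bar c,B$, the bracket has orbit average $\langle b\rangle+\nu N\langle1-u\rangle=1$. On $\mathcal V$ we have $w=\rho_\Psi$. Eq.~(\ref{ext}) therefore gives a solution which equals $\rho_\Psi$ on $\mathcal V$, antifields included, and which reproduces Wilson's integral for every invariant observable. It is non-local outside $\mathcal V$.

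Thus each extended action of Ref.~\cite{rm} has a non-perturbative completion. Any two completions which reproduce Wilson's integrals are connected by Eqs.~(\ref{ymff}), (\ref{ymK}) and (\ref{ymkey}).

\subsection{Obstruction for a fixed generator}

We now show that the freedom to change the generator is needed. Consider an irreducible gauge theory of bosonic fields $x^i$, with classical action $S(x)$ and $m$ ghosts. Let
\begin{equation}
W=W_{\min}(x,c,x^*,c^*)+\bar c^{*\alpha}B_\alpha
\end{equation}
have ghost number zero, with $\delta_WW=0$ and $\Delta W=0$. The off-shell non-closure of the algebra is encoded in
\begin{equation}
E^{ij}=\partial^{*i}\partial^{*j}W\big|_{\phi^*=0}=-E^{ji},
\end{equation}
which is quadratic in the ghosts. Let $W_0$ and $W_1$ be obtained from $W$ with the gauge fermions
\begin{equation}
\Psi_0=\bar c_\alpha\left(F^\alpha(x)+\tfrac\lambda2B_\alpha\right),\qquad \Psi_1=\Psi_0+\bar c_\alpha f^\alpha(x).
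\end{equation}
We denote their values at $\phi^*=0$ by $S_0,S_1$ and their generators at $\phi^*=0$ by $Q_0,Q_1$. We prove the following.

\medskip
\noindent\emph{Suppose that $\phi'=\phi+\Theta\,Q_0\phi$, with some smooth odd $\Theta$, satisfies Eq.~(\ref{con}) at $\phi^*=0$ for all $O$ of compact support. Then}
\begin{equation}
E^{ij}\,\partial_if^\alpha\,\partial_jf^\beta=0\quad\text{at every solution of}\quad\partial_iS=0 . \label{obs}
\end{equation}

The derivation of Eq.~(\ref{comp}) needs no admissibility when $O$ has compact support. With $\chi=\rho_0$ and $\psi=-i\Theta$ it gives
\begin{equation}
Q_0\Theta=e^{i(S_1-S_0)}-1 . \label{fix}
\end{equation}
We may keep only the part of $\Theta$ of ghost number $-1$, so that $\Theta=\bar c_\alpha v^\alpha(x,B)+O(\bar c\bar cc)$. The ghost-free part of $S_0$ is $\hat S=S+B\cdot F+\frac\lambda2B^2$, and that of $S_1$ is $\hat S+B\cdot f$. The ghost-free part of Eq.~(\ref{fix}) is then $B_\alpha v^\alpha=e^{iB\cdot f}-1$, which implies
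\begin{equation}
v^\alpha(x,0)=if^\alpha(x). \label{v0}
\end{equation}

The equations $\delta_{W_0}W_0=\delta_{W_1}W_1=0$ give $Q_0S_0=Q_1S_1=0$. Differentiating the first of them with respect to $\phi^*_A$ gives
\begin{equation}
Q_0^2\phi^A=(-1)^{\epsilon_A}\,W^{AC}\,\partial_CS_0,\qquad W^{AC}=\partial^{*A}\partial^{*C}W_0\big|_{\phi^*=0}.
\end{equation}
Applying $Q_0$ to Eq.~(\ref{fix}), we obtain
\begin{equation}
(Q_0^2\phi^A)\,\partial_A\Theta=i\,e^{i(S_1-S_0)}\,(Q_0-Q_1)S_1 . \label{fix2}
\end{equation}

We compare the terms of Eq.~(\ref{fix2}) with exactly two ghosts $c$. The matrix $W^{AC}$ vanishes unless both indices refer to $x$ or $c$. It contains at least three ghosts if either index refers to $c$, and so do all higher antifield derivatives of $W_0$. Only $E^{ij}$ can therefore contribute. To this order, Eq.~(\ref{shift}) gives $(Q_0-Q_1)x^j=\bar c_\alpha\partial_if^\alpha E^{ij}$. The coefficient of $\bar c_\alpha$ in Eq.~(\ref{fix2}) becomes
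\begin{equation}
E^{ij}\left(\partial_iv^\alpha-ie^{iB\cdot f}\partial_if^\alpha\right)\partial_j\hat S
=i\,e^{iB\cdot f}\,E^{ij}\,\partial_if^\alpha\,\partial_jf^\beta\,B_\beta .
\end{equation}
The bracket is $O(B)$ by Eq.~(\ref{v0}). At a classical solution $\partial_j\hat S$ is also $O(B)$. The left hand side is then $O(B^2)$, so the term linear in $B$ on the right must vanish. This proves Eq.~(\ref{obs}).

If some $E^{ij}$ is non-zero at a classical solution, the linear change of gauge $f^1=x^i$, $f^2=x^j$ violates Eq.~(\ref{obs}). An example with four bosonic fields and two ghosts is
\begin{equation}
W_{\min}=\tfrac12(q_1^2+q_2^2)+y_1^*c_1+y_2^*c_2+y_1Lc_2+q_1^*q_2^*c_1c_2,\qquad L=q_1q_2^*-q_2q_1^* .
\end{equation}
Here $\Delta W=0$. The fields $q$ contribute $Lc_1c_2$ to $\delta_WW$ and $y_1$ contributes $-Lc_1c_2$, so that $\delta_WW=0$. Since $E^{q_1q_2}=-c_1c_2$, no transformation with the generator $Q_0$ leads from the gauge function $y_\alpha$ to $y_\alpha+q_\alpha$.

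The obstruction concerns a single step. For $\psi=\bar c_1f^1$, the difference $\delta_{W_\kappa}-\delta_{W_0}$ contains a factor $\bar c_1$ and drops out of Eq.~(\ref{mean}). Thus, subject to the proviso of Eq.~(\ref{mean}), one can change the gauge functions one at a time in $m$ steps of the usual kind, or all at once with the averaged generator.

\section{Conclusion}

We have found when the generating functionals of two solutions of the quantum master equation are connected by FFBRST. (i) In a general gauge theory, with an unrestricted generator, this happens exactly when the vacuum functionals agree. (ii) In lattice YM theory, with the usual action on gauge fields and ghosts, it happens exactly when all gauge invariant observables agree. This covers non-perturbative versions of the Lorenz, axial, Coulomb, quadratic and BRST/anti-BRST invariant gauges. (iii) For open algebras a fixed generator is in general insufficient, even for a linear change of gauge. In the first two cases the transformation, its inverse and its Jacobian are explicit, and the relation holds with all sources and antifields present.

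These statements are exact at finite regularization. The transformations are in general non-local, as is the original FFBRST transformation, and we make no claim about their continuum or infinite volume limit.

\end{document}
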